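\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\GS}{G_{\Q,\Sigma}}
\newcommand{\GSq}{G_{\Q,\Sigma\cup\{q\}}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lb}{\bar{\lambda}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\ep}{\varepsilon}
\newcommand{\epb}{\bar{\varepsilon}}
\newfont{\cyrr}{wncyr10}
\newcommand{\Sha}{\mbox{\cyrr Sh}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cong}{Cong}
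\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\adz}{\ad^{0}\!}

\begin{document}

\title[Unobstructedness via one auxiliary prime]{Unobstructed modular
deformation problems via one auxiliary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weston bounded the obstructed primes of a newform of squarefree level in terms
of its congruence primes. We give a short proof which uses level raising at a
single prime and the reciprocity law, in place of Selmer groups, adjoint
$L$-values and the Taylor--Wiles method. We also show by example that
congruences between Galois conjugate newforms, which the original statement
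leaves out, have to be counted.
\end{abstract}

\maketitle

\section{Introduction}

Fix a newform $f$ with weight $k\geq 2$, level $N$, character $\omega$ of
conductor $M$, and coefficient field $K$. For a prime $\lambda\mid\ell$ of $K$,
the residual representation $\rhob_{f,\lambda}$ is unramified outside the set
$\Sigma$ of places dividing $N\ell\infty$. Let $\Obs(f)$ be the set of
$\lambda$ for which $\rhob_{f,\lambda}$ is absolutely irreducible and
\[H^{2}(\GS,\ad\rhob_{f,\lambda})\neq 0.\]
At the remaining absolutely irreducible $\lambda$, the universal deformation
ring is formally smooth of relative dimension three over the Witt vectors
\cite{Mazur}.

Let $\Cong(f)$ be the set of $\lambda$ for which there is a newform $f'\neq f$,
of weight $k$, of level dividing $N$ and with the same primitive character as
$f$, such that $\rhob_{f',\lb}\cong\rhob_{f,\lb}$ for some prime $\lb$ of
$\Qbar$ above $\lambda$. We give a new proof of the main theorem of Weston's
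paper \cite{Weston}. Its general form, which allows $k=2$, $N=1$ and larger
sets $\Sigma$, is Theorem~\ref{thm:van} below.

\begin{mainthm}
If $k\geq 3$ and $N$ is squarefree, then
\[\Obs(f)\subseteq\Bigl\{\lambda\mid\ell\,;\,\ell\leq k+1\text{ or }
\ell\mid N\varphi(N){\textstyle\prod_{p\mid\frac{N}{M}}}(p+1)\Bigr\}
\cup\Cong(f).\]
\end{mainthm}

One correction is built into this statement. The definition of $\Cong(f)$ in
\cite{Weston} requires that $f'$ not be Galois conjugate to $f$, where we
require $f'\neq f$. With the narrower definition the theorem is false: we give
a counterexample with $(k,N,\ell)=(4,37,7)$. The two definitions agree at
$\lambda$ unless $f$ is congruent above $\lambda$ to another of its own
conjugates, so at all other primes we prove the original assertion as printed.

Duality splits the problem into easy local computations and the vanishing of a
group $\Sha^{1}$ of locally trivial classes. Weston embeds this group in a
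Bloch--Kato Selmer group and passes to the dual Selmer group by Flach's
Cassels--Tate pairing. He then uses the theorems of Diamond, Flach and Guo
\cite{DFG}, which rest on Taylor--Wiles patching and integral $\ell$-adic Hodge
theory, to reach an adjoint $L$-value, and theorems of Hida and Ghate to turn
that value into a congruence. Level lowering is needed at the primes dividing
$N/M$. The generalizations of Gamzon \cite{Gamzon} and Hatley \cite{Hatley}
build on this method.

We use none of these results. Given a non-zero locally trivial class $c$, we
choose one prime $q\equiv\pm1\pmod{\ell}$ at which $c$ is non-zero and the
level of $f$ can be raised. If $f$ has no congruences, then the cohomology of
$Y_{1}(Nq)$ has a quotient which is an extension of $\rhob_{f,\lambda}$ by
itself and is ramified at $q$. The cup product of its class with $c$ has
exactly one non-zero local invariant, contrary to reciprocity. Because $c$ is
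trivial at the primes dividing $N\ell$, we need no information about the
extension there. The inputs we add are the classical level raising theorems and
the Picard--Lefschetz formula. The latter also takes the place of level
lowering.

The ideas have several sources. Flach \cite{Flach} annihilated adjoint Selmer
groups by pairing them with classes ramified at one prime. Wiles
\cite[Chapter 3]{Wiles} obtained ramified adjoint classes from congruences at
primes $q\equiv1\pmod{\ell}$. The closest work to ours is the recent
development of his argument by Khare and Patrikis \cite{KP}. They bound adjoint
Selmer groups without patching, using congruence modules, local deformation
rings and a sequence of sets of auxiliary primes, when the residual
representation is absolutely irreducible over $\Q(\mu_{\ell})$. That hypothesis
can fail in the range of the theorem (Remark~\ref{rmk:tw}). The use of
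auxiliary primes of Steinberg type to compare deformation rings with Hecke
rings is due to Khare \cite{Khare}, and Lemma~\ref{lemma:free} is a form of the
geometric fact behind Mazur's principle \cite{Ribet}.

Section~\ref{s2} contains the Galois cohomology and Section~\ref{s3} the local
computations. The extension is constructed, and the theorem proved, in
Section~\ref{s4}. The counterexample, which plays no part in the proof, is in
Section~\ref{s5}.

\subsection*{Notation}

For a finite set of places $\Sigma$, we write $\GS$ for the largest quotient of
$\GQ$ unramified outside $\Sigma$. For a prime $p$, we write
$I_{p}\subset G_{p}\subset\GQ$ for inertia and decomposition groups and
$\Frob_{p}\in G_{p}$ for an arithmetic Frobenius element. If $p\neq\ell$, then
$\tau_{p}\in I_{p}$ lifts a generator of the quotient $\Z_{\ell}(1)$ of
$I_{p}$. The $\ell$-adic cyclotomic character is $\ep$, its reduction is
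$\epb$, and $V(1)=V\otimes\ep$. A group written as a subscript on a module
denotes coinvariants, and $\adz$ denotes the trace zero part of $\ad$.

We fix a prime $\lb$ above $\lambda$ and take coefficients in a finite
extension $E$ of $K_{\lambda}$, with integers $\O$, uniformizer $\varpi$ and
residue field $\F$. Cohomology commutes with extension of scalars, so we
enlarge $E$ whenever convenient.

\section{Obstructions} \label{s2}

In this section $\ell>3$, the finite set $\Sigma$ contains $\ell$ and $\infty$,
and $\rhob:\GS\to\GL_{2}\F$ is any odd, absolutely irreducible representation.

\subsection{Duality}

For a finite $\F[\GS]$-module $V$, let $\Sha^{i}(V)$ be the group of classes in
$H^{i}(\GS,V)$ which vanish on $G_{p}$ for all primes $p\in\Sigma$. (As $\ell$
is odd, the real place can be ignored throughout.) By the theorems of Tate and
Poitou \cite[I.2.3, I.4.10]{Milne}, $H^{2}(G_{p},V)$ is dual to
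$H^{0}(G_{p},V^{*}(1))$ and $\Sha^{2}(V)$ is dual to $\Sha^{1}(V^{*}(1))$. The
trace form makes $\ad\rhob$ self-dual, so we have the usual criterion.

\begin{lemma} \label{lemma:dual}
If $\Sha^{1}(\ad\rhob(1))=0$ and $H^{0}(G_{p},\ad\rhob(1))=0$ for all primes
$p\in\Sigma$, then $H^{2}(\GS,\ad\rhob)=0$.
\end{lemma}

\subsection{Auxiliary primes}

Call a prime $q\notin\Sigma$ \emph{auxiliary} if $\rhob(\Frob_{q})$ has
distinct eigenvalues and either $q\equiv1\pmod{\ell}$, or
$q\equiv-1\pmod{\ell}$ and $\tr\rhob(\Frob_{q})=0$. The next lemma supplies
their Frobenius elements.

\begin{lemma} \label{lemma:group}
Let $U\neq0$ be a $\GQ$-stable subspace of $\adz\rhob$. There are an invertible
$X\in U$ and a $\sigma\in\GQ$ such that $\rhob(\sigma)$ has distinct
eigenvalues, $\epb(\sigma)=\pm1$, and
$\rhob(\sigma)X\rhob(\sigma)^{-1}=\epb(\sigma)X$.
\end{lemma}
\begin{proof}
Let $s$ be a complex conjugation and choose a basis with
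$\rhob(s)=\operatorname{diag}(1,-1)$. Then $U=U^{+}\oplus U^{-}$, with $U^{+}$
diagonal and $U^{-}$ antidiagonal. If $U^{-}$ contains an invertible $X$, take
$\sigma=s$.

Otherwise $U^{-}$ is strictly upper or strictly lower triangular, so it is the
set of nilpotent elements of $U$. It is therefore $\GQ$-stable, and it vanishes
because $\rhob$ has no stable line. Thus $U$ is spanned by $X=\rhob(s)$. The
projective image of $\rhob$ is not cyclic, so there is $\sigma_{0}\in\ker\epb$
with $\rhob(\sigma_{0})$ non-scalar. This matrix normalizes $U$, so it is
diagonal or antidiagonal. Take $\sigma=\sigma_{0}$ in the first case and
$\sigma=s\sigma_{0}$ in the second.
\end{proof}

For $q\notin\Sigma$, a class $b\in H^{1}(\GSq,\ad\rhob)$ restricts to a
$G_{q}$-equivariant homomorphism on $I_{q}$. This is determined by the matrix
$B=b(\tau_{q})$, which satisfies
\begin{equation} \label{eq:tame}
\rhob(\Frob_{q})\,B\,\rhob(\Frob_{q})^{-1}=qB.
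\end{equation}

\begin{proposition} \label{prop:sha}
Suppose that for each auxiliary prime $q$ there is, after enlarging $\F$, a
class $b\in H^{1}(\GSq,\ad\rhob)$ with $b(\tau_{q})$ of rank one. Then
$\Sha^{1}(\ad\rhob(1))=0$.
\end{proposition}
\begin{proof}
We have $\ad\rhob(1)=\F(1)\oplus\adz\rhob(1)$. By Kummer theory a class in
$\Sha^{1}(\F(1))$ is an element of $\Q^{\times}\otimes\F$ all of whose
valuations vanish, so it is zero. Suppose then that a cocycle $c$ represents a
non-zero class in $\Sha^{1}(\adz\rhob(1))$.

Let $L$ be the field cut out by $\rhob$ and $\epb$. By Dickson's theorem
\cite[Theorem 2.47]{DDT}, the projective image of $\rhob$ is dihedral, $A_{4}$,
$S_{4}$, $A_{5}$, $\PSL_{2}\F_{\ell^{r}}$ or $\PGL_{2}\F_{\ell^{r}}$. None of
these has a cyclic quotient of order $\ell-1\geq4$, so some $z\in\Gal(L/\Q)$
has $\rhob(z)$ scalar and $\epb(z)\neq1$. This $z$ is central and acts on
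$\adz\rhob(1)$ by a scalar other than $1$. Hence
$H^{1}(\Gal(L/\Q),\adz\rhob(1))=0$, and the homomorphism $c|_{G_{L}}$ is
non-zero. Apply Lemma~\ref{lemma:group} to the span $U$ of its image to obtain
$X$ and $\sigma$.

Let $e_{1},e_{2}$ be the projections onto the eigenlines of $\rhob(\sigma)$ and
set $t_{i}(Z)=\tr(e_{i}X^{-1}Z)$. As $t_{i}(X)=1$, neither $t_{i}$ vanishes on
$c(G_{L})$. For $h\in G_{L}$ we have $c(h\sigma)=c(h)+c(\sigma)$, so each
equation $t_{i}(c(h\sigma))=0$ holds on at most one coset of a subgroup of
$G_{L}$ of index at least $\ell>2$. Choose $h$ satisfying neither equation. By
the Chebotarev theorem there are a prime $q\notin\Sigma$ and a choice of
$G_{q}$ such that $\rhob$, $\epb$ and $c$ take the same values at $\Frob_{q}$
as at $h\sigma$. If $\epb(\sigma)=-1$, then $\rhob(\sigma)$ is conjugate to its
negative and has trace zero. So $q$ is auxiliary.

Let $b$ be the given class for $q$, and let $B=b(\tau_{q})$. By
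\eqref{eq:tame} the rank one matrix $BX$ commutes with $\rhob(\sigma)$. Thus
$B$ is a non-zero multiple of $e_{1}X^{-1}$ or $e_{2}X^{-1}$, and
\begin{equation} \label{eq:nonzero}
\tr\bigl(B\,c(\Frob_{q})\bigr)\neq0.
\end{equation}

Now use the trace form to define $b\cup c\in H^{2}(\GQ,\F(1))$. Its local
invariants sum to zero. They vanish on $\Sigma$, where $c$ is trivial, and
outside $\Sigma\cup\{q\}$, where both classes are unramified. On $G_{q}$, the
matrix $B$ defines a map $\F(1)\to\ad\rhob$. Up to a non-zero scalar and the
addition of an unramified class, $b|_{G_{q}}$ is the image under this map of
the Kummer class of $q$. The invariant at $q$ is therefore a non-zero multiple
of the pairing of $q\in\Q_{q}^{\times}$ with the unramified homomorphism
$\tr(Bc):G_{q}\to\F$. By local class field theory this pairing is
$\pm\tr(B\,c(\Frob_{q}))$, which contradicts \eqref{eq:nonzero}.
\end{proof}

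\section{Local invariants} \label{s3}

Let $f$ now have squarefree level $N$ and Fourier coefficients $a_{n}$, and put
$\rhob=\rhob_{f,\lambda}\otimes\F$. Until Section~\ref{s43} we assume that
\begin{equation} \label{eq:standing}
\rhob\text{ is absolutely irreducible},\qquad\ell>\max(3,k),\qquad
\ell\nmid N\varphi(N).
\end{equation}
In particular, characters modulo $N$ are determined by their reductions.

For a newform $g$ of weight $k$, squarefree level $N_{g}$ and character
$\omega_{g}$, let $\rho_{g}$ be its $\lb$-adic representation, of determinant
$\ep^{k-1}\omega_{g}$. We recall two standard facts. First, if $p\mid N_{g}$
and $p\neq\ell$, then by \cite{Carayol1} $\rho_{g}$ is ramified at $p$ and
\begin{equation} \label{eq:local}
\rho_{g}|_{G_{p}}\cong
\begin{pmatrix}\ep^{k-1}\omega_{g}\chi^{-1}&*\\0&\chi\end{pmatrix},
\qquad\chi\text{ unramified},\quad\chi(\Frob_{p})=a_{p}(g).
\end{equation}
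When $\omega_{g}$ is unramified at $p$, the upper left entry is $\ep\chi$.
Second, by theorems of Deligne and Fontaine
\cite[Theorems 2.5, 2.6]{Edixhoven}, $\rhob|_{G_{\ell}}$ is absolutely
irreducible if $a_{\ell}\equiv0\pmod{\lambda}$, and otherwise has the shape
\eqref{eq:local} modulo $\varpi$, with $g=f$ and $p=\ell$.

The following lemma condenses the computations of \cite[Section 3]{Weston}.

\begin{lemma} \label{lemma:local}
Suppose that $p\not\equiv1\pmod{\ell}$ and $H^{0}(G_{p},\ad\rhob(1))\neq0$.
Then one of the following holds:
\begin{enumerate}
\item $p\nmid N\ell$ and
$a_{p}^{2}\equiv(p+1)^{2}p^{k-2}\omega(p)\pmod{\lambda}$;
\item $p=\ell$, $k\in\{2,\ell-1\}$ and
$a_{\ell}^{2}\equiv\omega(\ell)\pmod{\lambda}$;
\item $p\mid\frac{N}{M}$, and either $\ell\mid p+1$ or $\rhob$ is unramified
at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We are given a non-zero $G_{p}$-map $Z:\rhob\to\rhob(1)$. If $\rhob|_{G_{p}}$
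is absolutely irreducible, then $p=\ell$ and $Z$ is invertible. Determinants
give $\epb^{2}=1$ on $G_{\ell}$, which is false for $\ell>3$. So we may assume
that $\rhob|_{G_{p}}$ has composition factors $\chi_{1},\chi_{2}$ of dimension
one. It shares one of them with $\rhob(1)$, and $\epb|_{G_{p}}\neq1$, so
$\chi_{1}/\chi_{2}=\epb^{\pm1}$.

If $p\nmid N\ell$, the eigenvalues of $\rhob(\Frob_{p})$ are thus $\gamma$ and
$p\gamma$ for some $\gamma$, and the trace and determinant give (1). If
$p\mid N\ell$, we obtain $\epb^{k-1}\bar{\omega}\bar{\chi}^{-2}=\epb^{\pm1}$.
For $p\mid M$ this is impossible, as only the left side is ramified. For
$p=\ell$, restriction to $I_{\ell}$ gives $k-1\equiv\pm1\pmod{\ell-1}$, and
then $\bar{\chi}^{2}=\bar{\omega}$. This is (2).

Finally let $p\mid\frac{N}{M}$, with $\rhob$ ramified at $p$. In a basis
adapted to \eqref{eq:local}, $Z$ commutes with a non-trivial unipotent upper
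triangular matrix, so
$Z=\left(\begin{smallmatrix}x&y\\0&x\end{smallmatrix}\right)$. In
$\ad\rhob(1)$, Frobenius sends $(x,y)$ to $(px,p^{2}y)$. Hence
$p^{2}\equiv1\pmod{\ell}$, so $\ell\mid p+1$.
\end{proof}

\section{Global results} \label{s4}

\subsection{Modular curves} \label{s41}

Let $\FF=\Sym^{k-2}R^{1}\pi_{*}\O$, where $\pi$ is the universal elliptic
curve. We regard modular curves as stacks. Concretely, one adds a full level
$m$ structure with $m=3$ or $4$, and takes the $\GL_{2}(\Z/m\Z)$-invariant part
of the cohomology. This is a direct summand, since that group has order prime
to $\ell$.

Let $C$ be an open modular curve of level prime to $\ell$, over an
algebraically closed field in which $\ell$ and the level are invertible. Then
\begin{equation} \label{eq:tf}
H^{1}(C,\FF)\text{ is torsion-free.}
\end{equation}
Indeed, its $\varpi$-torsion is the cokernel of
$H^{0}(C,\FF)\to H^{0}(C,\FF/\varpi)$. For $k=2$ this map is onto. For
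$2<k<\ell$ its target is zero, because each component of $C$ has mod $\ell$
monodromy group $\SL_{2}\F_{\ell}$, which acts irreducibly on
$\Sym^{k-2}\F^{2}$.

Let $n$ be a squarefree multiple of $N$ prime to $\ell$. Let $\NN(n)$ be the
set of newforms $g$ of weight $k$, level dividing $n$ and any character, with
$\rhob_{g}\cong\rhob$. Let $H(n)$ be the localization of
\[H^{1}\bigl(Y_{1}(n)_{\Qbar},\FF\bigr)(k-1)\]
at the ideal generated by $\varpi$ and the $T_{p}-a_{p}$ with $p\nmid n\ell$,
where Hecke operators act covariantly. This direct summand is a finite free
$\O$-module, with an action of $\GQ$ which is unramified outside $n\ell$ and
commutes with the Hecke and diamond operators. As $\rhob$ is irreducible,
Eisenstein series do not contribute to it. The Eichler--Shimura isomorphism and
Deligne's construction \cite{Deligne} therefore give
\begin{equation} \label{eq:es}
H(n)\otimes E\cong\bigoplus_{g\in\NN(n)}\ \bigoplus_{d\mid n/N_{g}}\rho_{g}.
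\end{equation}
On the copies of $\rho_{g}$ the diamond operators act by $\omega_{g}$. For a
prime $q\mid N_{g}$, the operator $U_{q}$ acts on them by $a_{q}(g)$. If
$n=N_{g}q$, then $U_{q}$ acts on the two copies through a $2\times2$ matrix
with the same characteristic polynomial as $\rho_{g}(\Frob_{q})$.

For $p\mid n$, let $\Delta_{p}=(\Z/p\Z)^{\times}$ be the group of diamond
operators at $p$.

\begin{lemma} \label{lemma:free}
For each prime $p\mid n$, the module $H(n)_{\Delta_{p}\times I_{p}}$ is
torsion-free.
\end{lemma}
\begin{proof}
Add a full level $m$ structure with $p\nmid m$. It suffices to prove the
assertion for all of $H^{1}(Y_{1}(n)_{\Qbar},\FF)$. The curve $Y_{1}(n)$ is an
\'etale $\Delta_{p}$-cover of the curve $Y$ of level
$\Gamma_{1}(n/p)\cap\Gamma_{0}(p)$. On an affine curve $H^{1}$ is right exact,
so the trace map identifies $H^{1}(Y_{1}(n)_{\Qbar},\FF)_{\Delta_{p}}$ with
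$H^{1}(Y_{\Qbar},\FF)$.

By Deligne and Rapoport \cite[V.1]{DR}, $Y$ has a regular model over $\Z_{p}$
whose geometric special fiber $Y_{0}$ consists of two copies of the curve of
level $\Gamma_{1}(n/p)$, crossing transversally at the supersingular points
$x$. Let $\tilde{Y}_{0}$ be the disjoint union of the two copies. The cusps are
\'etale over $\Z_{p}$ and lie in the smooth locus of the compactification, and
$\FF$ is tame along them, so they contribute no vanishing cycles
\cite[XIII.2.1.11]{SGA7}. Since $Y_{0}$ is affine, the vanishing cycle and
normalization sequences read
\begin{gather*}
0\longrightarrow H^{1}(Y_{0},\FF)\longrightarrow H^{1}(Y_{\Qbar},\FF)
\overset{u}{\longrightarrow}{\textstyle\bigoplus_{x}}\FF_{x}(-1)
\longrightarrow0,\\
{\textstyle\bigoplus_{x}}\FF_{x}\overset{v}{\longrightarrow}H^{1}(Y_{0},\FF)
\longrightarrow H^{1}(\tilde{Y}_{0},\FF)\longrightarrow0.
\end{gather*}
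By the Picard--Lefschetz formula \cite[XV.3.3]{SGA7}, $I_{p}$ acts through
$\Z_{\ell}(1)$ and $\tau_{p}-1=v\circ w\circ u$, where
$w:\bigoplus\FF_{x}(-1)\to\bigoplus\FF_{x}$ is an isomorphism because the model
is regular. As $u$ is onto, $\tau_{p}-1$ and $v$ have the same image. Hence
$H^{1}(Y_{\Qbar},\FF)_{I_{p}}$ is an extension of $\bigoplus\FF_{x}(-1)$ by
$H^{1}(\tilde{Y}_{0},\FF)$, and is torsion-free by \eqref{eq:tf}.
\end{proof}

\subsection{Congruences and ramification} \label{s42}

Let $\Sigma$ be a finite set containing the places dividing $N\ell\infty$. We
need two classical level raising results. Under \eqref{eq:standing}, for a
prime $q\nmid N\ell$, they are as follows.
\begin{itemize}
\item (Carayol \cite[Proposition 3]{Carayol2}.) Every character modulo $Nq$
which is congruent to $\omega$ is the character of some form in $\NN(Nq)$.
\item (Diamond \cite{Diamond}, after Ribet.) If
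$a_{q}^{2}\equiv(q+1)^{2}q^{k-2}\omega(q)\pmod{\lambda}$, then some form in
$\NN(Nq)$ has level divisible by $q$.
\end{itemize}
It follows that $\NN(Nq)\neq\{f\}$ for every auxiliary prime $q$. If
$q\equiv1\pmod{\ell}$, apply the first result to the product of $\omega$ and a
character of conductor $q$ and order $\ell$. If $q\equiv-1\pmod{\ell}$, both
sides of the congruence in the second result vanish.

\begin{proposition} \label{prop:ram}
Suppose that $\lambda\notin\Cong(f)$. Then:
\begin{enumerate}
\item $\rhob$ is ramified at every prime $p\mid\frac{N}{M}$;
\item for every auxiliary prime $q$ there is a class
$b\in H^{1}(\GSq,\ad\rhob)$ with $b(\tau_{q})$ of rank one.
\end{enumerate}
\end{proposition}
\begin{proof}
A form in $\NN(N)$ has character congruent to $\omega$, hence equal to $\omega$
as a character modulo $N$. So the hypothesis gives $\NN(N)=\{f\}$.

(1) By \eqref{eq:es}, $H(N)$ is a lattice in $\rho_{f}$ on which $\Delta_{p}$
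acts trivially. The module $H(N)_{I_{p}}$ has rank one by \eqref{eq:local} and
is torsion-free by Lemma~\ref{lemma:free}. Its reduction $\rhob_{I_{p}}$ is
therefore one-dimensional.

(2) The forms in $\NN(Nq)$ other than $f$ all have level divisible by $q$, and
we have just seen that there is at least one, say $g_{0}$. By \eqref{eq:local}
the reduction $\alpha$ of $a_{q}(g_{0})$ is an eigenvalue of
$\rhob(\Frob_{q})$. Let $\beta\neq\alpha$ be the other. Let $H$ be the direct
summand of $H(Nq)$ on which the eigenvalues of $U_{q}$ reduce to $\alpha$. Then
$H\otimes E$ is the sum of exactly one copy of $\rho_{f}$ and a non-empty
family of $\rho_{g}$ with $q\mid N_{g}$ and $a_{q}(g)\equiv\alpha$.

For a finitely generated $\O$-module $V$ with an action of $\Frob_{q}$, let
$V^{\beta}$ be its localization at the maximal ideal of $\O[\Frob_{q}]$ defined
by $\beta$. This is a functorial direct summand. In each $\rho_{g}$ of the
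family, the part belonging to $\beta$ is the stable line in \eqref{eq:local}.
The group $I_{q}$ acts on this line by $\omega_{g}$, and the quotient by this
line is $(\rho_{g})_{I_{q}}$. On $\rho_{f}$, both $I_{q}$ and $\Delta_{q}$ act
trivially. Since $H\subset H\otimes E$, we conclude that:
\begin{enumerate}
\item[(a)] $(\tau_{q}-1)H\subseteq H^{\beta}$;
\item[(b)] $I_{q}$ acts on $H^{\beta}$ through the surjection
$I_{q}\to\Gal(\Q(\mu_{q})/\Q)=\Delta_{q}$;
\item[(c)] $(H_{I_{q}})^{\beta}$ has rank one.
\end{enumerate}
By (b) we have $(H_{I_{q}})^{\beta}=(H_{\Delta_{q}\times I_{q}})^{\beta}$, so
(c) and Lemma~\ref{lemma:free} give
\begin{equation} \label{eq:cyclic}
(H_{I_{q}})^{\beta}\cong\O.
\end{equation}

The $\F[\GQ]$-module $H/\varpi H$ has at least two composition factors, all
isomorphic to $\rhob$. Take any quotient $W$ of length two, and let
$b\in H^{1}(\GSq,\ad\rhob)$ be the class of
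\[0\longrightarrow\rhob\longrightarrow W\longrightarrow\rhob\longrightarrow0.\]
The space $W^{\beta}$ has dimension two, whereas $(W_{I_{q}})^{\beta}$ has
dimension at most one by \eqref{eq:cyclic}. So $W$ is ramified at $q$. In other
words, the map $b(\tau_{q}):\rhob\to\rhob$ induced by $\tau_{q}-1$ is non-zero.
By (a) its image lies in the line $\rhob^{\beta}$, so it has rank one.
\end{proof}

\subsection{Vanishing of cohomology} \label{s43}

We now drop \eqref{eq:standing}. Let $S$ be any finite set of places containing
those which divide $N\infty$. Write $N_{S}$ for the product of the primes in
$S$, and put $\Sigma=S\cup\{\ell\}$.

\begin{theorem} \label{thm:van}
Let $f$ have weight $k\geq2$ and squarefree level $N$. Suppose that $\ell>3$,
that $\rhob_{f,\lambda}$ is absolutely irreducible, and that
$H^{2}(\GS,\ad\rhob_{f,\lambda})\neq0$. Then at least one of these conditions
is satisfied:
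\begin{enumerate}
\item $\ell\leq k$;
\item $\ell\mid N$;
\item $\ell\mid\varphi(N_{S})$;
\item $\ell\mid p+1$ for a prime $p\mid\frac{N}{M}$;
\item $a_{p}^{2}\equiv(p+1)^{2}p^{k-2}\omega(p)\pmod{\lambda}$ for a prime
$p\in S$ not dividing $N\ell$;
\item $k\in\{2,\ell-1\}$ and $a_{\ell}^{2}\equiv\omega(\ell)\pmod{\lambda}$;
\item $\lambda\in\Cong(f)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that none is satisfied. Then \eqref{eq:standing} holds, and no prime in
$\Sigma$ is congruent to $1$ modulo $\ell$. Lemma~\ref{lemma:local} and
Proposition~\ref{prop:ram}(1) show that $H^{0}(G_{p},\ad\rhob(1))=0$ for all
primes $p\in\Sigma$. Propositions~\ref{prop:sha} and~\ref{prop:ram}(2) show
that $\Sha^{1}(\ad\rhob(1))=0$. Hence $H^{2}(\GS,\ad\rhob)=0$ by
Lemma~\ref{lemma:dual}.
\end{proof}

For the theorem of the introduction, take $N_{S}=N$. Condition (5) is then
empty, and for $k\geq3$ the inequality $\ell>k+1$ gives $\ell>3$ and excludes
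(1) and (6).

\begin{remark}
Apart from the correction to $\Cong(f)$, Theorem~\ref{thm:van} is slightly
sharper than \cite[Theorem 4.3]{Weston}. That result also excepts the case
$N=1$, $\ell\mid(2k-3)(2k-1)$, and all ordinary $\lambda$ with $\ell=k+1$.
\end{remark}

\section{An example} \label{s5}

We show that conjugates of $f$ cannot be left out of the definition of
$\Cong(f)$. Let $\omega=\left(\frac{\cdot}{37}\right)$. The space
$S_{4}(37,\omega)$ has dimension eight, and its newforms make up a single
Galois orbit \cite[newspace 37.4.b]{LMFDB}. For such a newform $f$, the set of
congruence primes as defined in \cite{Weston} is empty. Here $M=N=37$ and
$\varphi(N)=36$, so with that definition the theorem would say that no prime
above $7$ is obstructed.

\begin{proposition}
For a newform $f\in S_{4}(37,\omega)$, the set $\Obs(f)$ contains a prime
above $7$.
\end{proposition}
\begin{proof}
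The real field $F=\Q(\sqrt{37})$ has class number one and fundamental unit
$u=6+\sqrt{37}$, of norm $-1$. The prime $7$ splits in $F$. Modulo
$\p=(7,\sqrt{37}-3)$, the unit $u$ is a square and $-1$ is not. Hence
\[\psi\bigl((x)\bigr)=\sgn(x)\left(\frac{x}{\p}\right)\]
is a well-defined quadratic ray class character, ramified exactly at $\p$ and
one real place. Let $\rhob:\GQ\to\GL_{2}\F_{7}$ be induced from $\psi$. It is
odd and absolutely irreducible, and it is unramified outside
$\Sigma=\{7,37,\infty\}$, with
\[\rhob|_{I_{37}}\cong\bar{\omega}\oplus1,\qquad
\rhob|_{I_{7}}\cong\epb^{3}\oplus1.\]
Its Serre weight, level and character are thus $4$, $37$ and $\omega$. By the
strong form of Serre's conjecture \cite{KW}, it arises from a newform in
$S_{4}(37,\omega)$. As these are all conjugate, it arises from $f$ at some
$\lambda\mid7$.

Since $\rhob$ is induced from $F$, the character $\bar{\omega}$ is a direct
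summand of $\ad\rhob$. By duality it suffices to show that
$\Sha^{1}(\bar{\omega}(1))\neq0$. The Kummer class of $u$ modulo seventh powers
is non-zero and unramified outside $7$. The conjugate of $u$ is $-u^{-1}$, so
this class descends to $H^{1}(\GS,\bar{\omega}(1))$. It is trivial at $37$
because $7\nmid36$. Finally $u^{3}=882+145\sqrt{37}$, so that
\[u^{6}-1=1764\,u^{3}\equiv0\pmod{49}.\]
Thus $u$ is a seventh power in both completions of $F$ above $7$, and the class
is trivial at $7$ as well.
\end{proof}

The congruence predicted by Theorem~\ref{thm:van} is between $f$ and its
complex conjugate $f\otimes\omega$; it reflects the isomorphism
$\rhob\cong\rhob\otimes\bar{\omega}$.

\begin{remark} \label{rmk:tw}
The image of this $\rhob$ is dihedral of order eight, and
$\epb^{3}=\bar{\omega}\det\rhob$ factors through it. So $\rhob$ has abelian
image over $\Q(\sqrt{-7})$, although it is ramified at $37$. This shows that
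\cite[Lemma 4.1]{Weston}, which is used there to check the Taylor--Wiles
hypothesis, can fail when $M=N$. Allowing auxiliary primes
$q\equiv-1\pmod{\ell}$ is what lets the proof above cover such representations.
\end{remark}

\end{document}
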